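\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\ensuremath{\mathcal{C}}}
\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cT}{\ensuremath{\mathcal{T}}}
\newcommand{\cD}{\ensuremath{\mathcal{D}}}
\newcommand{\cE}{\ensuremath{\mathcal{E}}}
\newcommand{\cK}{\ensuremath{\mathcal{K}}}
\newcommand{\cV}{\ensuremath{\mathcal{V}}}
\newcommand{\cW}{\ensuremath{\mathcal{W}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Interacting ghost-free $\cP\cT$-symmetric Hamiltonians in relativistic
quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When time is an operator, $\cP\cT$ is the reflection of spacetime. The
non-Hermitian Hamiltonians that have been used to illustrate this symmetry are
free or quadratic. In this paper it is shown that real energies and Lorentz
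invariance are compatible with anharmonic interactions of any strength. A class
of complex potentials on Minkowski space is constructed, whose simplest members
give $H=p_\mu p^\mu+[\textbf{x}^2-(t-i0)^2]^{N/2}$. For this family it is proved
that the eigenvalues in all Lorentz sectors are real if and only if
$2\le N\le4$. The upper threshold has no counterpart in the nonrelativistic
Bender--Boettcher model. For $2<N<4$ a positive inner product is constructed in
which both the evolution and the Lorentz group are unitary. The eigenstates are
shown to be complete in a range of $N$ that includes the cubic interaction.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

In nonrelativistic quantum mechanics a potential is a function on space. In the
five-dimensional form of relativistic quantum mechanics \cite{SF} it is a
function on spacetime. All four coordinates are operators, and states evolve in
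an invariant parameter $\tau$:
\begin{equation}
[x^\mu,p^\nu]=i\eta^{\mu\nu},\qquad i\partial_\tau\psi=H\psi,\qquad
\eta=\textrm{diag}(-1,1,1,1).
\label{e1}
\end{equation}
The eigenvalues $E$ of $H$ are called five-space energies. For the free
Hamiltonian $p_\mu p^\mu$, $E$ is minus the squared mass and takes both signs.
A probabilistic interpretation requires that $E$ be real and that there be a
positive inner product preserved by the evolution and by Lorentz
transformations.

Bender and Mannheim \cite{BM} observed that in this formalism time reversal can
act on the operator $x^0$, so that
\begin{equation}
(\cP\cT\psi)(x)=\overline{\psi(-x)}.
\label{e2}
\end{equation}
They found real energies for a shifted covariant oscillator, for a covariant
Pais--Uhlenbeck oscillator, and for a quartic function of the momentum. Each of
these Hamiltonians either is quadratic or has no potential. Moreover, their
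oscillator states are built on the invariant Gaussian $e^{-x_\mu x^\mu/2}$. Such
states form finite-dimensional Lorentz multiplets, and apart from singlets these
admit no invariant positive norm \cite{Bars}. Later pseudo-Hermitian treatments
of the covariant oscillator accept an indefinite product \cite{BK}. Unitary
treatments are known for Hermitian Hamiltonians, both for the oscillator
\cite{Dirac,Bars} and for invariant potentials on part of the spacelike region
\cite{AH}. For the $i\varphi^3$ field theory, Lorentz invariance of the inner
product has been checked to second order in the coupling \cite{BBCW}.

Much more is known about anharmonic interactions in the nonrelativistic theory.
Bender and Boettcher \cite{BB} found that the spectrum of $p^2-(ix)^N$ is real
for $N\ge2$ and not for $N<2$. Dorey, Dunning, and Tateo \cite{DDT} proved the
reality, allowing a centrifugal term with real angular momentum, and Shin
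\cite{Shin} treated a class of polynomials. Simplicity of the eigenvalues and
the signs of the $\cP\cT$ norms were obtained by Trinh \cite{Trinh} and recently
in greater generality by Ramond \cite{Ramond}. Quartic models with a compact
rotation group have Hermitian equivalents \cite{ON}. These results do not cover
Minkowski space. There the unitary representations of the Lorentz group give an
imaginary angular momentum, and the radial problem consists of four equations
coupled across the light cone.

In the present paper we solve this coupled problem for a class of
Lorentz-invariant, anharmonic, non-Hermitian Hamiltonians. We show that the
energies are real, construct a positive Lorentz-invariant inner product, and
determine the exact range of exponents in which reality holds for pure powers.
To our knowledge these are the first anharmonic non-Hermitian models in this
formalism for which reality and unitarity have been established. The main new
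step is the factorization (\ref{e15}) of the determinant that couples the four
regions. After it we use the strategy of \cite{DDT,Shin}, which is to confine
the zeros of auxiliary determinants to a half plane, and the monotone phase
used in \cite{Trinh,Ramond}.

\section{An Anharmonic Five-dimensional $\cP\cT$-symmetric Hamiltonian}
\label{s2}

We write $x^\mu=(t,\textbf{x})$ and take
\begin{equation}
H=p_\mu p^\mu+V(r)=\partial_t^2-\nabla^2+V(r),\qquad
r=\left[\textbf{x}^2-(t-i0)^2\right]^{1/2}.
\label{e3}
\end{equation}
The $i0$ prescription is the one familiar from Wightman functions. With
$s=|x_\mu x^\mu|^{1/2}$, it means that $r=s$ at spacelike points, $r=is$ in the
future cone, and $r=-is$ in the past cone. Thus $H$ is invariant under the
proper orthochronous Lorentz group, and it contains no external vector.

We assume that the potential has three properties:
\begin{enumerate}
\item[(a)] $V$ is continuous for $\re r\ge0$, analytic for $\re r>0$, and real
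for $r>0$.
\item[(b)] For large $|r|$, $V$ continues analytically to a sector $|\arg r|<
\pi/2+\delta$, in which $V(r)/r^N\to g>0$ uniformly. Here $2<N\le4$.
\item[(c)] $\im V(is)\le0$ for $s>0$.
\end{enumerate}
By (a), $V(-is)=\overline{V(is)}$, so $H$ commutes with (\ref{e2}). By (c), the
loss is in the future cone and the balancing gain is in the past cone. Examples
are $V=r^4/(1+r)$ and all finite sums
\begin{equation}
V=cr^2+\sum_i g_ir^{N_i},\qquad c\in\mathbb{R},\quad g_i>0,\quad 2<N_i\le4.
\label{e4}
\end{equation}
The cubic potential $r^3$ equals $s^3$, $-is^3$, and $is^3$ in the three
regions. If we delete the space coordinates, then $r=it$, and $V=r^N$ gives
minus the Hamiltonian of \cite{BB}.

To separate variables we use the harmonic analysis on the hyperboloids $s=1$
\cite{GGV}. Each timelike sheet carries the spherical principal series
$\cV_\nu$, $\nu>0$, once. The spacelike hyperboloid carries it twice. It also
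carries a discrete series $\cW_n$, $n=1,2,\ldots$, on which minus its
Laplace--Beltrami operator equals $n^2-1$. These representations are unitary,
irreducible, and inequivalent. Each $\cV_\nu$ contains one rotation-invariant
vector, and the $\cW_n$ contain none. Hence
\begin{equation}
L^2(\mathbb{R}^4)=\int_{\nu>0}^{\oplus}d\nu\,\cK\otimes\cV_\nu\ \oplus\
\bigoplus_{n\ge1}L^2(ds)\otimes\cW_n,
\label{e5}
\end{equation}
where $\cK$ consists of four copies of $L^2(s\,ds)$ on $s>0$. We call the
summands Lorentz sectors. The Hamiltonian acts on their first factors.

The discrete-series states vanish inside the light cone. On them $H$ reduces to
\begin{equation}
h_n=-\frac{d^2}{ds^2}+\frac{n^2-1/4}{s^2}+V(s),
\label{e6}
\end{equation}
which is self-adjoint and has a real discrete spectrum.

The operator $H_\nu$ in a principal-series sector can be read off from the
rotation-invariant states. We write such a state as $\chi(t,\varrho)/\varrho$,
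with $\varrho=|\textbf{x}|$, and extend $\chi$ to be odd in $\varrho$. With
$a=t+\varrho$ and $b=t-\varrho$, the Hamiltonian acts on $\chi$ as
$4\partial_a\partial_b+V$. The plane has four quadrants $\sigma=F,P,R,L$, in
which the signs of $(a,b)$ are $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$. We set
$\theta=\frac12\log|a/b|$ and $\chi=e^{i\nu\theta}f_\sigma(s)$; oddness then
fixes the components with $\nu<0$. In every quadrant the eigenvalue equation is
\begin{equation}
\left(r\frac{d}{dr}\right)^2f+\nu^2f=r^2\left[V(r)-E\right]f,
\label{e7}
\end{equation}
taken on the ray $r=s$ for $R$ and $L$, $r=is$ for $F$, and $r=-is$ for $P$.

Near the light cone $f_\sigma=\alpha_\sigma s^{i\nu}+\beta_\sigma s^{-i\nu}+
o(1)$, so that $\chi\approx\alpha_\sigma|a|^{i\nu}+\beta_\sigma|b|^{-i\nu}$. We
show in Appendix A that the wave equation holds across the cone if and only if
\begin{equation}
\alpha_F=\alpha_R,\qquad\alpha_P=\alpha_L,\qquad\beta_F=\beta_L,\qquad
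\beta_P=\beta_R.
\label{e8}
\end{equation}

The conditions at infinity involve the Stokes wedges
\begin{equation}
S_j:\quad|\arg r-j\gamma|<\gamma/2,\qquad\gamma=\frac{2\pi}{N+2}.
\label{e9}
\end{equation}
We require $f_R$ and $f_L$ to decay in $S_0$, $f_F$ in $S_1$, and $f_P$ in
$S_{-1}$. For $0<N<4$ the three rays lie inside these wedges, so this is just
square integrability in $\cK$ on real Minkowski space. For $N\ge4$ it is the
usual continuation of the boundary conditions in $N$ \cite{BB}.

We shall prove the following statements.
\begin{enumerate}
\item[(I)] Under (a)--(c), the eigenvalues in every Lorentz sector are real. For
each $\nu>0$ they are simple and form an increasing sequence $E_k(\nu)$,
$k\in\mathbb{Z}$, that is unbounded in both directions. For $N<4$ they make up
the whole spectrum of $H_\nu$.
\item[(II)] Under (a)--(c) with $N<4$, the wave packets of eigenstates carry a
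positive $\cC\cP\cT$ inner product. On their completion $H$ is self-adjoint and
the Lorentz group is unitary. For $N<1+\sqrt5$ these wave packets are dense in
$L^2(\mathbb{R}^4)$.
\item[(III)] For $V=r^N$ with any $N>0$, the eigenvalues in all sectors are real
if and only if $2\le N\le4$. For $N<2$ every $H_\nu$ has infinitely many nonreal
eigenvalues. For $N>4$ there are nonreal eigenvalues for all sufficiently large
$\nu$.
\end{enumerate}

\section{Reality of the Five-space Energies}
\label{s3}

Fix $\nu>0$. Equation (\ref{e7}) has solutions $u_\pm=r^{\pm i\nu}[1+O(r^2)]$.
Their Wronskian, defined by $W[f,h]=r(fh'-f'h)$, is $W[u_+,u_-]=-2i\nu$.

Let $z=\int_{r_0}^rV^{1/2}dr$ with $r_0$ large and real. In Appendix B we
construct solutions $y_j$ that decay in $S_j$ and obey
\begin{equation}
y_0\sim r^{-1/2}V^{-1/4}e^{-z},\qquad y_{\pm1}\sim r^{-1/2}V^{-1/4}e^{z}.
\label{e10}
\end{equation}
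These formulas may be differentiated. They hold in closed subsectors of $|\arg
r-j\gamma|<\gamma$ within $\re r\ge0$. We expand
\begin{equation}
y_j=A_j(E)u_++B_j(E)u_-.
\label{e11}
\end{equation}
Appendix B also shows that $A_j$ and $B_j$ are entire functions of order at most
$\lambda=\frac12+\frac1N<1$.

We write $A^*(E)=\overline{A(\bar E)}$. Reflection in the real $r$ axis gives
$B_0=A_0^*$, $A_{-1}=B_1^*$, and $B_{-1}=A_1^*$. Evaluating Wronskians on the
rays $\arg r=\pm\gamma/2$ gives $W[y_0,y_{\pm1}]=2$; that is,
\begin{equation}
A_0B_{\pm1}-B_0A_{\pm1}=i/\nu.
\label{e12}
\end{equation}
This is where the analyticity of $V$ ties the timelike regions to the spacelike
one.

An eigenfunction has the form $f_R=c_Ry_0(s)$, $f_L=c_Ly_0(s)$, $f_F=c_Fy_1
(is)$, $f_P=c_Py_{-1}(-is)$. With $q=e^{\pi\nu/2}$, the conditions (\ref{e8})
become
\begin{equation}
\begin{aligned}
c_FA_1&=qc_RA_0,&\qquad qc_PA_{-1}&=c_LA_0,\\
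qc_FB_1&=c_LB_0,&\qquad c_PB_{-1}&=qc_RB_0.
\end{aligned}
\label{e13}
\end{equation}
Up to a constant factor, the determinant of this system is
\begin{equation}
D=A_1A_{-1}B_0^2-B_1B_{-1}A_0^2.
\label{e14}
\end{equation}
Define $Y=A_0B_1$, so that $Y^*=B_0A_{-1}$. By (\ref{e12}), $B_0A_1=Y-i/\nu$ and
$A_0B_{-1}=Y^*+i/\nu$. The terms $YY^*$ then cancel in (\ref{e14}), and
\begin{equation}
D=-\frac{i}{\nu}\Delta,\qquad\Delta=Y+Y^*.
\label{e15}
\end{equation}

Next, we locate the zeros of $Y$. On any of the rays the current $J=s\im(\bar f
\,df/ds)$ obeys
\begin{equation}
\frac{dJ}{ds}=\frac{|f|^2}{s}\im\left[r^2(V-E)\right],\qquad
J(0)=\nu\left(|\alpha|^2-|\beta|^2\right).
\label{e16}
\end{equation}
For $f=y_0(s)$ this gives
\begin{equation}
\nu\left(|A_0|^2-|B_0|^2\right)=\im E\int_0^\infty|y_0|^2s\,ds.
\label{e17}
\end{equation}
Since $A_0$ and $B_0$ cannot vanish together, $A_0\ne0$ for $\im E\ge0$.

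For $f=y_1(is)$ we have $dJ/ds=s|f|^2[\im E-\im V(is)]$. By (c), this is
nonnegative when $\im E\ge0$. On the other hand, (\ref{e10}) gives
\begin{equation}
J=\sqrt g\,s^{1+N/2}|f|^2\left[\cos(\pi N/4)+o(1)\right]<0\qquad(s\to\infty).
\label{e18}
\end{equation}
Therefore $J(0)<0$, and so $B_1\ne0$ for $\im E\ge0$.

All zeros $e_m$ of $Y$ thus lie in the open lower half plane. Because $Y$ has
order less than one, Hadamard's theorem gives
\begin{equation}
Y(E)=Y(0)\prod_m\left(1-E/e_m\right).
\label{e19}
\end{equation}
The product is not empty, since (\ref{e17}) shows that $A_0$ is not constant.
For $\im E>0$ we have $|E-e_m|>|E-\bar e_m|$ for every $m$, and hence $|Y|>
|Y^*|$. The inequality is reversed for $\im E<0$. Consequently $\Delta$ vanishes
only on the real axis. (This is the Hermite--Biehler argument \cite{Levin}.)

For real $E$ we write $Y=|Y|e^{-i\Theta}$, so that $\Delta=2|Y|\cos\Theta$. With
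a dot denoting $\partial/\partial E$, the quantization condition is
\begin{equation}
\Theta(E_k)=\left(k-\tfrac12\right)\pi,\qquad
\dot\Theta=\sum_m\frac{|\im e_m|}{|E-e_m|^2}>0.
\label{e20}
\end{equation}
The zeros of $\Delta$ are therefore simple. At each of them $A_0$, $B_0$, and
$A_{-1}$ are nonzero, so $c_F$ determines the other coefficients in (\ref{e13})
and the eigenvector is unique. Its $\cP\cT$ norm is nonzero by (\ref{e24})
below, which for $N<4$ also excludes a Jordan block.

To see that every integer $k$ occurs, consider the spacelike equation alone with
the condition $\alpha=\beta$. This is a self-adjoint problem with discrete
spectrum, and its eigenvalues are the points where $\arg A_0$ is a multiple of
$\pi$. It is unbounded above. It is also unbounded below, because after the
substitution $f=s^{-1/2}u$ the attraction $-(\nu^2+\frac14)/s^2$ exceeds the
Hardy threshold. Hence $-\arg A_0$ increases from $-\infty$ to $\infty$. Since
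$-\arg B_1$ is nondecreasing, $\Theta$ does the same.

We show in Appendix B that for $N<4$ the operator $H_\nu-E$ has a compact
inverse whenever $\Delta(E)\ne0$. Together with (\ref{e6}), this proves (I).

\section{Lorentz-Invariant Positive Inner Product}
\label{s4}

We now take $N<4$ and follow the $\cC\cP\cT$ construction of \cite{BBJ}. Let
$(\Pi\psi)(x)=\psi(-x)$. The indefinite $\cP\cT$ product $(\psi,\phi)=\int d^4x
\,\overline{\psi(-x)}\phi(x)$ is Lorentz invariant. Because $\chi$ is odd in
$\varrho$, its restriction to $\cK$ is
\begin{equation}
(f,h)=-\sum_\sigma\int_0^\infty\overline{f_{-\sigma}}\,h_\sigma\,s\,ds,
\label{e21}
\end{equation}
where $-\sigma$ is the quadrant opposite to $\sigma$. In Green's identity for
$H_\nu$ the boundary terms at $s=0$ cancel by (\ref{e8}). Eigenvectors with
different energies are therefore orthogonal in (\ref{e21}).

The norms can be computed exactly. At an eigenvalue $\bar Y=-Y$, and
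(\ref{e13}) is solved by
\begin{equation}
c_F=-c_P=A_0B_0,\qquad c_R=A_1B_0/q,\qquad c_L=qA_0B_1.
\label{e22}
\end{equation}
Differentiating (\ref{e7}) with respect to $E$ gives $dW[y_j,\dot y_j]/dr=-r
y_j^2$. Integration along the rays then yields
\begin{equation}
\begin{aligned}
I_0&=\int_0^\infty y_0(s)^2s\,ds=-2i\nu(A_0\dot B_0-B_0\dot A_0),\\
I_1&=\int_0^\infty y_1(is)^2s\,ds=2i\nu(A_1\dot B_1-B_1\dot A_1).
\end{aligned}
\label{e23}
\end{equation}
For real $E$ we have $\overline{y_{-1}(-is)}=y_1(is)$, so $(f,f)=-2\re(\bar c_L
c_RI_0+\bar c_Pc_FI_1)$. Set $X=B_0A_1=Y-i/\nu$. Substituting (\ref{e22}) and
(\ref{e23}), we find
\[
\bar c_Lc_RI_0+\bar c_Pc_FI_1=2i\nu A_0B_0(Y\dot X-X\dot Y)=-2|A_0|^2\dot Y.
\]
The eigenvector with energy $E_k$ thus has the norm
\begin{equation}
(f,f)=2|A_0|^2\dot\Delta=4(-1)^k|A_0|^2|Y|\dot\Theta.
\label{e24}
\end{equation}
We rescale it to a vector $\hat f_k(\nu)$ of norm $(-1)^k$.

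The function $Y$ is continuous and nonzero for $\nu>0$ and real $E$. We can
therefore choose $\Theta$, $E_k$, and $\hat f_k$ to be continuous in $\nu$. Let
$\cD\subset L^2(\mathbb{R}^4)$ consist of the finite sums
\begin{equation}
\psi=\sum_k\int^\oplus d\nu\,\hat f_k(\nu)\otimes v_k(\nu)+\psi_d.
\label{e25}
\end{equation}
Here $v_k(\nu)\in\cV_\nu$ is square integrable with compact support in $\nu>0$,
and $\psi_d$ is a finite sum of discrete-series eigenstates.

Define $\cC$ to multiply the $k$th term by $(-1)^k$ and to act as $\Pi$ on
$\psi_d$. Then $\cC^2=1$, and $\cC$ commutes with $H$ and with the Lorentz
group. It also commutes with $\cP\cT$, which preserves each sector and each real
energy. The $\cC\cP\cT$ norm is
\begin{equation}
\langle\psi|\psi\rangle\equiv(\cC\psi,\psi)=\sum_k\int_0^\infty d\nu\,
\|v_k(\nu)\|^2+\int d^4x\,|\psi_d|^2,
\label{e26}
\end{equation}
which is positive for $\psi\neq0$.

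The physical Hilbert space is the completion of $\cD$ in (\ref{e26}). On it $H$
multiplies $v_k(\nu)$ by the real number $E_k(\nu)$ and acts as the $h_n$ on
$\psi_d$, so $H$ is self-adjoint. The Lorentz group acts through the unitary
representations $\cV_\nu$ and $\cW_n$. No subsidiary condition has been used to
discard states of negative norm. We show in Appendix C that for $N<1+\sqrt5$ the
vectors $\hat f_k(\nu)$ are complete in $\cK$. Then $\cD$ is dense in $L^2(
\mathbb{R}^4)$, and this proves (II).

As in \cite{HP}, $x^\mu$ may be read as the separation of two distinguishable
particles. Adding the free center-of-mass Hamiltonian then gives an interacting
non-Hermitian two-body theory in which the whole Poincar\'e group is unitary.

\section{Breaking of $\cP\cT$ Symmetry for $N>4$ and for $N<2$}
\label{s5}

We now take $V=r^N$ with any $N>0$, and set $\omega=e^{i\gamma}$. The equation
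has the rotation symmetry used in \cite{Sibuya,DDT}, by which $y_{\pm1}(r,E)$ is
proportional to $y_0(\omega^{\mp1}r,\omega^{\pm2}E)$. In terms of the
meromorphic function $\xi=A_0/B_0$,
\begin{equation}
\frac{D}{B_1B_{-1}A_0^2}=\Phi(E)-1,\qquad
\Phi(E)=\frac{\xi(\omega^2E)\,\xi(\omega^{-2}E)}{\xi(E)^2}.
\label{e27}
\end{equation}
Every solution of $\Phi=1$ is an eigenvalue. In particular, $E=0$ is an
eigenvalue for all $N$ and $\nu$.

At $N=2$ the Hamiltonian is the Hermitian oscillator, and its eigenvalues are
the even integers $2(n_x+n_y+n_z-n_t+1)$. This provides a check on (\ref{e8}).
Here $\xi\propto\Gamma(\frac12+\frac{i\nu}2-\frac E4)/\Gamma(\frac12-\frac{i\nu}
2-\frac E4)$, and $\Phi=1$ indeed reduces to $\sin(\pi E/2)=0$. The range $2<N
\le4$ is covered by (I). Two ranges remain.

\emph{The case $N>4$.} The factorization (\ref{e15}) and the bound on the order
still hold, since they use only $N>2$. Let $Q=B_0/B_0(0)$. Because $\Delta(0)=
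0$, we have
\begin{equation}
\Delta/Y(0)=Z-Z^*,\qquad Z(E)=Y(E)/Y(0)=Q(\omega^2E)Q^*(E).
\label{e28}
\end{equation}

To find $Q$ at large $\nu$, we put $E=\nu^{2N/(N+2)}\cE$ and $r=e^{i\gamma/2}
\nu^{2/(N+2)}e^w$ with $w$ real. Equation (\ref{e7}) becomes
\begin{equation}
\frac{d^2f}{dw^2}=-\nu^2Uf,\qquad U=1+e^{(N+2)w}+\zeta e^{2w},\qquad
\zeta=\omega\cE.
\label{e29}
\end{equation}
If $\im\zeta<0$ or $\zeta=0$, then $U\ne0$ and $\re(i\sqrt U)\ge0$ for all $w$.
Also, $U^{-1/4}(U^{-1/4})''$ is integrable. The Liouville--Green theorem stated
in Appendix B therefore applies on the whole line. It shows that $u_+$ and $y_0$
are multiples of $U^{-1/4}\exp(\pm i\nu\int\sqrt U\,dw)[1+O(1/\nu)]$. Their
normalizations, at $w=-\infty$ and $w=\infty$ respectively, do not depend on
$\zeta$. Since $B_0\propto W[u_+,y_0]$, we obtain
\begin{equation}
\begin{aligned}
Q(E)&=e^{i\nu I(\omega\cE)}\left[1+O(1/\nu)\right],\\
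I(\zeta)&=\int_0^\infty dx\left[(x^{-2}+x^N+\zeta)^{1/2}-(x^{-2}+x^N)^{1/2}
\right],
\end{aligned}
\label{e30}
\end{equation}
locally uniformly for $\im(\omega\cE)<0$.

Let $\zeta_c$ be the minimum of $x^{-2}+x^N$. The function $I$ is analytic off
$(-\infty,-\zeta_c]$, and $I'(0)>0$. Because the minimum is quadratic, $I'(\zeta
)\to\infty$ as $\zeta$ decreases to $-\zeta_c$.

For $N>4$ we have $3\gamma<\pi$. Hence (\ref{e30}) applies to all four factors
in $Z$ and $Z^*$ when $\cE$ is in a narrow sector about the negative axis. There
\begin{equation}
Z=e^{i\nu G(\cE)}\left[1+O(1/\nu)\right],\qquad
G(\cE)=I(\omega^3\cE)-I(\omega^{-1}\cE),
\label{e31}
\end{equation}
and for small $\cE$
\[
\lim_{\nu\to\infty}\nu^{-1}\log|Z/Z^*|=2I'(0)(\cos\gamma-\cos3\gamma)\im\cE+
O(|\cE|^2).
\]
The coefficient of $\im\cE$ is positive. Thus $Z$ dominates $Z^*$ on some small
disk in the region $\im\cE>0$, $|\cE|<\zeta_c$. On that disk $\nu^{-1}
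\partial_\cE\log\Delta\to iG'$.

Suppose that $\Delta$ had only real zeros for a sequence $\nu\to\infty$. By
Hadamard's theorem, $\nu^{-1}\partial_\cE\log\Delta$ would be a sum of terms
$\nu^{-1}(\cE-\cE_k)^{-1}$ with $\cE_k$ real. These functions map the upper half
plane into the lower one, so they form a normal family. Their convergence on the
disk would then continue $G'$ analytically to the whole upper half plane. But
$G'$ is analytic for $|\cE|<\zeta_c$ and diverges as $\cE$ approaches radially
the point
\begin{equation}
\cE_c=\zeta_ce^{i(\pi-3\gamma)}=\zeta_c\exp\left(i\pi\frac{N-4}{N+2}\right),
\label{e32}
\end{equation}
at which the second term of $G$ is regular. For $N>4$ this point is in the upper
half plane, which is a contradiction. Hence there are nonreal eigenvalues for
all large $\nu$.

\emph{The case $0<N<2$.} Let $\kappa=(-E)^{1/2}$ with $\re\kappa>0$. We first
show that as $E\to\infty$ along any nonreal ray,
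\begin{equation}
\xi=\frac{\Gamma(-i\nu)}{\Gamma(i\nu)}\left(\frac\kappa2\right)^{2i\nu}
\left[1+c_1\kappa^{-N-2}+O(|\kappa|^{-2N-4})\right],
\label{e33}
\end{equation}
where
\[
c_1=\frac{2i}{\nu|\Gamma(i\nu)|^2}\int_0^\infty s^{N+1}K_{i\nu}(s)^2ds.
\]
The Bessel function $K_{i\nu}(s)$ is real, so $c_1\ne0$.

Rescaling $r$ by $|\kappa|$ replaces $V$ by $\epsilon r^N$ and $\kappa$ by $\hat
\kappa=\kappa/|\kappa|$, where $\epsilon=|\kappa|^{-N-2}$. Let $M$ be the
resulting self-adjoint spacelike operator with the condition $\alpha=\beta$, and
let $K=K_{i\nu}(\hat\kappa s)$. The decaying solution is
\[
y=K-\epsilon(M+\hat\kappa^2)^{-1}s^NK,
\]
and $\|y-K\|=O(\epsilon)$ because $\hat\kappa^2$ is not real. The coefficients
of $K$ at the origin are $\alpha_K=\frac12\Gamma(-i\nu)(\hat\kappa/2)^{i\nu}$
and $\beta_K=\frac12\Gamma(i\nu)(\hat\kappa/2)^{-i\nu}$, and they have different
moduli. Those of $y$ are $\alpha_K+d$ and $\beta_K+d$ for some $d$. Integrating
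$dW[K,y]/ds=\epsilon s^{N+1}Ky$ gives
\[
2i\nu d(\alpha_K-\beta_K)=\epsilon\int_0^\infty s^{N+1}K^2ds+O(\epsilon^2).
\]
Forming the ratio of the coefficients and rotating the contour gives
(\ref{e33}).

Now write $-E=|E|e^{i\vartheta}$. Since $\pi/2<\gamma<\pi$, the angle
$\vartheta_c=2\gamma-\pi$ lies in $(0,\pi)$. Take a narrow sector $|\vartheta-
\vartheta_c|\le\delta$ such that $E$ and $\omega^{\pm2}E$ are nonreal on both
edges. The principal argument of $-\omega^2E$ is $\vartheta+2\gamma-2\pi$ on
both edges. That of $-\omega^{-2}E$ is $\vartheta-2\gamma$ on the upper edge and
$\vartheta-2\gamma+2\pi$ on the lower one. Inserting (\ref{e33}) into
(\ref{e27}), we get
\begin{equation}
\begin{aligned}
\Phi&\to e^{2\pi\nu}&&(\vartheta=\vartheta_c+\delta),\\
\Phi-1&\sim2c_1(\cos\pi N-1)\kappa^{-N-2}\quad&&(\vartheta=\vartheta_c-\delta).
\end{aligned}
\label{e34}
\end{equation}
Thus $\kappa^{-N-2}/(\Phi-1)$ tends to zero on one edge and to a nonzero limit
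on the other.

The function $\xi$ has finite order. Indeed, it is a M\"obius transform of
$y_0'(1,E)/y_0(1,E)$ with entire coefficients of order at most $\frac12$. The
latter ratio is a Herglotz function, and its poles, the Dirichlet eigenvalues on
$s>1$, have a polynomially bounded counting function. By the minimum-modulus
theorem \cite{Levin}, there are then a number $p$ and arbitrarily large circles
on which $|\Phi-1|^{-1}\le\exp|E|^p$. We take $2\delta<\pi/p$.

If $\Phi-1$ had finitely many zeros in the sector, the Phragm\'en--Lindel\"of
theorem would make $\kappa^{-N-2}/(\Phi-1)$ bounded there at large $|E|$. By
Lindel\"of's theorem its limits on the two edges would be equal, and they are
not. The sector therefore contains infinitely many eigenvalues, all nonreal.
This completes the proof of (III).

\section{Summary}

We have shown that relativistic $\cP\cT$ symmetry extends from solvable models
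to a class of Lorentz-invariant anharmonic interactions, with no restriction on
the coupling strength. The five-space energies are real, and for $2<N<4$ the
theory has a positive inner product in which Lorentz transformations are
unitary. For pure powers the symmetry is unbroken precisely when $2\le N\le4$.
Above $N=4$ it is broken in the sectors of large $\nu$, which have no
one-dimensional analog.

Our spectral statements concern the individual Lorentz sectors and the physical
Hilbert space. The estimates are not uniform in $\nu$, and we make no claim
about the spectrum of $H$ as a single operator in the Dirac norm. Nor do we
claim that the two norms are equivalent, which fails already for the
nonrelativistic cubic oscillator \cite{SK}. We have not settled completeness for
$N\ge1+\sqrt5$ or constructed the inner product at $N=4$.

\appendix

\section{Reduction to Lorentz Sectors}

For $N<4$ we define $H$ on all $\psi\in L^2(\mathbb{R}^4)$ for which the
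distribution $H\psi$ is in $L^2(\mathbb{R}^4)$. This operator is closed and
commutes with the Lorentz group. By Schur's lemma for direct integrals, it acts
on the first factors in (\ref{e5}). For $N\ge4$ only the local matching
conditions derived below are needed.

In a discrete-series sector we write $\psi=s^{-3/2}u(s)w$ with $w\in\cW_n$. If
$u$ has compact support in $s>0$, then $\psi$ vanishes near the light cone and
$H$ acts as (\ref{e6}). Thus $H$ lies between the minimal and maximal operators
defined by (\ref{e6}). These coincide because $n^2-\frac14\ge\frac34$ and $V(s)
\to\infty$.

For rotation-invariant $\psi$ it suffices to use rotation-invariant test
functions. When multiplied by $\varrho$, these give all test functions on the
plane that are odd in $\varrho$. Hence $H\psi=\phi$ is equivalent to $(4
\partial_a\partial_b+V)\chi=\varrho\phi$ on the whole plane.

For $f\in\cK$ the function $\chi_f=e^{i\nu\theta}f_\sigma(s)$ is locally
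integrable. We test the last equation against all boosts of a test function and
take the Fourier transform in the boost parameter. Doing so for a countable
dense set of test functions shows that the equation holds if and only if it
holds for almost every Fourier component. So $H_\nu f=h$ means that
\begin{equation}
4\partial_a\partial_b\chi_f=\chi_{h-Vf}
\label{A1}
\end{equation}
as distributions on the plane.

Inside a quadrant $4\partial_a\partial_b=-r^{-2}[(r\partial_r)^2-\partial_
\theta^2]$, which gives (\ref{e7}). To treat the axes, we set $\chi_0=\frac14
\int_0^a\int_0^b\chi_{h-Vf}$. This function is continuous, vanishes on the axes,
has the dependence $e^{i\nu\theta}$, and solves (\ref{A1}) on the whole plane.
If $f$ solves (\ref{A1}) inside each quadrant, it follows that there
\[
\chi_f-\chi_0=\alpha_\sigma|a|^{i\nu}+\beta_\sigma|b|^{-i\nu}.
\]
This difference is annihilated by $\partial_a\partial_b$ on the whole plane if
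and only if it is a function of $a$ plus a function of $b$. Since $\nu\ne0$,
this means that $\alpha_\sigma$ depends only on the sign of $a$ and $\beta_
\sigma$ only on the sign of $b$. These are the conditions (\ref{e8}).

\section{Construction of the Decaying Solutions}

We use the Liouville--Green theorem in the following form \cite{Olver}. Let $u''
=(V+V_1)u$ with $V$, $V_1$ analytic and $V\ne0$, and let $z=\int V^{1/2}dr$.
Suppose that $r$ is joined to a fixed reference point, possibly at infinity, by
a path on which $\re(\pm z)$ does not decrease. Then there is a solution $u=V^{-
1/4}e^{\mp z}(1+\varepsilon)$ for which $\varepsilon$ and $V^{-1/2}\varepsilon'$
are $O(e^\Lambda-1)$, where
\begin{equation}
\Lambda=\int\left|V^{-1/4}(V^{-1/4})''-V_1V^{-1/2}\right||dr|
\label{B1}
\end{equation}
is taken along the path.

The substitution $f=r^{-1/2}u$ brings (\ref{e7}) to this form with $V_1=-E-(
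\nu^2+\frac14)/r^2$. For $y_j$ we take the reference point at infinity on the
ray $\arg r=j\gamma$. From a point $r$ of large modulus we follow the spiral $r
e^{(\eta\mp i)v}$, $v\ge0$, to this ray and then go out along it. On the spiral,
(b) gives
\[
(-1)^j\frac{d\re z}{dv}=\sqrt g\,|r|^{1+N/2}\left[\eta\cos\varphi+|\sin\varphi|
+o(1)\right],\qquad\varphi=\frac\pi\gamma(\arg r-j\gamma).
\]
For small $\eta>0$ this is positive in any given closed subsector of $|\varphi|<
\pi$. It is also clear that $(-1)^j\re z$ increases along the ray. Cauchy's
estimates for the derivatives of $V$ give
\begin{equation}
\Lambda\le C\left(|E||r|^{1-N/2}+|r|^{-1-N/2}\right).
\label{B2}
\end{equation}
This proves (\ref{e10}) for any $N>2$. For $N\le4$ the region of validity for
$y_{\pm1}$ includes $\arg r=\pm\pi/2$, since $\pi/2<2\gamma$. The Volterra
series behind the theorem converges locally uniformly in $E$ and $\nu$, so $y_j$
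is entire in $E$ and continuous in $\nu$.

The solutions at the origin are defined by
\begin{equation}
u_\pm(r)=r^{\pm i\nu}+\int_0^r\frac{\sin[\nu\log(r/r')]}{\nu}\,r'\left[V(r')-E
\right]u_\pm(r')\,dr'.
\label{B3}
\end{equation}
We bound the first factor of the kernel by $\log(r/r')$ and iterate. This gives
$|u_\pm|\le C\exp(|r|\max|V-E|^{1/2})$, with the maximum taken on the segment
from $0$ to $r$, and a corresponding bound on the derivative.

Now take $|E|$ large and $|r|=|E|^{1/N}$. At this radius $\Lambda$, $|z|$, and
the exponent in the last bound are all $O(|E|^\lambda)$. Since $A_j$ and $B_j$
are constant multiples of Wronskians of $y_j$ with $u_\mp$, they are bounded by
$\exp(C|E|^\lambda)$. For $N<4$ the same bound holds for the norm of $y_j$ on
its ray. To see this, use (\ref{e11}) below this radius and (\ref{B2}) above it.

Finally, let $N<4$ and fix $E$. On each ray $|\re z|$ eventually grows at a rate
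of at least $cs^{N/2}$ with $c>0$. A solution independent of $y_j$ grows like
$s^{-1/2-N/4}e^{|\re z|}$ and is not square integrable. The Green's function
formed from these two solutions, written for $u=s^{1/2}f$, is bounded by
\[
C(1+s)^{-N/4}(1+s')^{-N/4}e^{-c|s-s'|},
\]
so it is Hilbert--Schmidt. It solves $(H_\nu-E)f=h$ on each ray separately. If
$\Delta(E)\ne0$, there is a unique way to add multiples of the $y_j$ so that
(\ref{e8}) holds. Hence $H_\nu-E$ has a compact inverse.

\section{Completeness of the Eigenstates}

We use the Phragm\'en--Lindel\"of method for completeness that goes back to
Keldysh; see \cite{SK} for the corresponding one-dimensional result. Let $2<N<1+
\sqrt5$, let $h\in\cK$ have compact support in $s>0$, and put $f=(H_\nu-E)^{-1}
h$.

On each ray $f$ is a multiple of $y_j$ plus the solution of the inhomogeneous
equation that vanishes at large $s$. The latter is entire in $E$ of order at
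most $\frac12$. By Cramer's rule and Appendix B, $\Delta f$ is an entire
$\cK$-valued function of order at most $\lambda$. At a zero of $\Delta$ it is a
multiple of the eigenvector.

Suppose that $v\in\cK$ is orthogonal to all eigenvectors in the Dirac product,
and let $\Omega(E)$ be the Dirac product of $v$ with $f$. Because the zeros of
$\Delta$ are simple, $\Omega$ is entire of order at most $\lambda$.

The bound $N<1+\sqrt5$ is equivalent to $\gamma<\pi(4-N)/2$. It allows us to
choose an angle with
\begin{equation}
\gamma<\vartheta<\min\left[\pi/2,\ \pi(4-N)/2\right].
\label{C1}
\end{equation}
We estimate $f$ on the rays $\arg E=\pm\vartheta$ for large $|E|$. Let $\eta_0+
\eta_1=1$ be smooth functions of $s$, with $\eta_0=1$ for $s\le s_0$ and $\eta_0
=0$ for $s\ge s_0+1$. We claim that for $s_0$ large,
\begin{equation}
\|\eta_if\|\le C|E|^{-1}\|(H_\nu-E)\eta_if\|,\qquad i=0,1.
\label{C2}
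\end{equation}

For $i=0$ this holds because $V$ is bounded on the support, while the kinetic
term is symmetric under (\ref{e8}). For $i=1$ the four components decouple and
decay exponentially. The expectation value of $H_\nu$ in a spacelike component
is real. In a timelike component it lies in a slight enlargement of the convex
cone spanned by $-1$ and $e^{\pm i\pi N/2}$. By (\ref{C1}), these sets are at a
distance of at least $c|E|$ from $E$, and (\ref{C2}) follows.

The commutators $[H_\nu,\eta_i]$ are first-order operators supported in $[s_0,
s_0+1]$. The differential equation gives $\|[H_\nu,\eta_i]f\|\le C(|E|^{1/2}\|f
\|+\|h\|)$. Adding the two inequalities (\ref{C2}), we obtain $\|f\|\le C\|h\|/
|E|$.

The two rays divide the plane into sectors of opening $2\vartheta$ and $2\pi-2
\vartheta$. By (\ref{C1}), both openings are less than $2\pi-2\gamma=\pi/
\lambda$. The Phragm\'en--Lindel\"of theorem therefore makes $\Omega$ bounded,
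and since $\Omega\to0$ on the rays, it vanishes identically. The vectors $h$ are
dense, so $v$ is orthogonal to the range of the resolvent, which is also dense.
Hence $v=0$.

\end{document}
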